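\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\sw}[1]{{}_{(#1)}}
\newcommand{\co}[1]{{}_{\langle #1\rangle}}
\newcommand{\eps}{\epsilon}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\triangleright}
\newcommand{\End}{\operatorname{End}}
\newcommand{\YD}{{}_U\mathcal{YD}^U}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Hopf algebroids, scalar extensions and antipodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Brzezi\'nski--Militaru smash product theorem is extended from Hopf
algebras to Hopf algebroids. The smash product with a braided commutative
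Yetter--Drinfeld algebra is shown to be a Hopf algebroid precisely when the
half-braiding of the algebra is invertible. This is automatic in the flat
case, but can fail over a $32$-dimensional Hopf algebroid with involutive
antipode. The implications between the definitions of Lu, of Schauenburg and
of B\"ohm and Szlach\'anyi are determined. In particular, an $8$-dimensional
commutative Hopf algebroid in the sense of Lu is shown to satisfy neither of
the other two definitions.
\end{abstract}

\maketitle

\section{Introduction}

Bialgebras over a noncommutative base were defined in different ways by
Takeuchi \cite{Tak77}, Lu \cite{Lu} and Xu \cite{Xu}. Brzezi\'nski and
Militaru proved that these definitions agree \cite[Theorem 3.1]{BM}. They also
proved that a braided commutative Yetter--Drinfeld algebra $A$ over a Hopf
algebra $K$ gives a Hopf algebroid $A\#K$ in the sense of Lu
\cite[Theorem 4.1]{BM}, now called a scalar extension. A gap in their proof
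that the antipode reverses products was filled by Stoji\'c \cite{Sto}. Two
more notions of a Hopf algebroid are now in use: the left Hopf algebroids of
Schauenburg \cite{Sch00} and the Hopf algebroids of B\"ohm and Szlach\'anyi
\cite{BS}. If the antipode of $K$ is bijective, then $A\#K$ satisfies these
definitions too \cite{BS,Sto,HM}. B\'alint and Szlach\'anyi \cite{BaSz}
replaced $K$ by an arbitrary bialgebroid $U$, and showed that $A\#U$ is a
Frobenius Hopf algebroid when $U$ is. Chemla, Gavarini and Kowalzig
\cite[Theorem 2.1]{CGK25} showed that $A\#U$ inherits from $U$ the
bijectivity of one of the two Galois maps. As Stoji\'c points out
\cite[Section 1.3]{Sto}, it had not been shown whether $A\#U$ is a Hopf
algebroid with an antipode for a general Hopf algebroid $U$.

This paper has three purposes. The first (Section~3) is to decide how much of
the equivalence theorem of \cite{BM} survives when antipodes are added. It is
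known that a B\"ohm--Szlach\'anyi antipode need not satisfy Lu's axioms
\cite[Example 4.9]{BS}, although the bialgebroid in that example has another
antipode that does. It is also known that a left Hopf algebroid need not have
an antipode \cite{KR}. B\"ohm \cite[Section 1]{Boh} left open whether every
Hopf algebroid in the sense of Lu is one in the sense of \cite{BS}. We show
that it need not even be left Hopf. We also construct a B\"ohm--Szlach\'anyi
Hopf algebroid whose bialgebroid has no Lu antipode at all.

The second and main purpose (Section~4) is to settle the question on scalar
extensions. Theorem~\ref{main} states that, for a left Hopf algebroid $U$ with
an antipode, $A\#U$ is of the same kind if and only if the half-braiding of $A$
is invertible. It gives the antipode explicitly, and shows that Lu's axioms and
those of \cite{BS} are then inherited. The condition always holds if $U$ is flat
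over the target copy of its base, so the theorem covers Hopf algebras and weak
Hopf algebras. Theorem~\ref{counter} shows that the condition can fail, so the
unrestricted statement is false.

The third purpose (Section~5) is to examine the converse for an ordinary
bialgebra $K$. It turns out that $K$ has a nonzero scalar extension with a
B\"ohm--Szlach\'anyi antipode if and only if $K^{op}$ is a Hopf algebra. Thus
$K$ itself need not have an antipode.

\section{Preliminaries}

\subsection{Notations}
We work over an arbitrary field $k$, and $V^*$ is the dual of a vector space
$V$. An $A$-bialgebroid $(H,s,t,\Delta,\eps)$ is understood as in \cite{BM}.
We write $\Delta(h)=h\sw1\ot h\sw2$. This is an element of $H\ot_AH$, where
$t(a)x\ot y=x\ot s(a)y$. A left $H$-module is an $A$-bimodule via
$a\cdot v\cdot b=s(a)t(b)v$. Such modules form a monoidal category under
$\ot_A$ with the diagonal action. The unit object is $A$, with
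$h\tr a=\eps(hs(a))=\eps(ht(a))$. Conversely, let $H$ be an algebra with an
algebra map $A\ot A^{op}\to H$. Every monoidal structure on left $H$-modules
for which the forgetful functor to $A$-bimodules is strict monoidal comes from
a bialgebroid structure on $H$ \cite[Theorem 5.1]{Sch98}.

We shall use the identities
\begin{equation}\label{comm}
hs(a)=s(h\sw1\tr a)h\sw2,\qquad ht(a)=t(h\sw2\tr a)h\sw1 .
\end{equation}
Right multiplication by $H\ot H$ is well defined on $H\ot_AH$ and commutes with
the diagonal action. Interchanging $s$ and $t$ and flipping $\Delta$ gives an
$A^{op}$-bialgebroid $H^{cop}$. A morphism from an $R$-bialgebroid $U$ to $H$
is a pair of algebra maps $\iota:U\to H$, $\eta:R\to A$ commuting with $s$,
$t$, $\Delta$ and $\eps$. We omit $\iota$ from formulae in $H$.

\subsection{Galois maps and antipodes}
For a left $H$-module $V$, let $H\ot_{A^{op}}V$ be defined by the relations
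$xt(a)\ot v=x\ot t(a)v$. Let $H\ot^AH$ be defined by
$xs(a)\ot y=x\ot s(a)y$. The \emph{Galois maps} are
\begin{align*}
\beta_V&:H\ot_{A^{op}}V\to H\ot_AV, & x\ot v&\mapsto x\sw1\ot x\sw2v,\\
\beta'&:H\ot^AH\to H\ot_AH, & x\ot y&\mapsto x\sw1y\ot x\sw2 ,
\end{align*}
and we put $\beta=\beta_H$. The bialgebroid is \emph{left Hopf} if $\beta$ is
bijective \cite{Sch00}, and \emph{right Hopf} if $\beta'$ is bijective. Up to a
flip, $\beta'$ is the map $\beta$ of $H^{cop}$.

\begin{definition}
An \emph{antipode} of $H$ is an anti-algebra map $\tau:H\to H$ such that
\begin{itemize}
\item[(ANT1)] $\tau t=s$;
\item[(ANT2)] $\tau(h\sw1)h\sw2=t\eps\tau(h)$ for all $h\in H$.
\end{itemize}
It is a \emph{Lu antipode} if, with $m$ denoting the product,
\begin{itemize}
\item[(ANT3)] $m(H\ot\tau)\gamma\Delta=s\eps$ for some linear section $\gamma$
of the projection $H\ot H\to H\ot_AH$.
\end{itemize}
A \emph{BS antipode} \cite[Definition 4.1]{BS} is a bijective anti-algebra map
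$\tau$ satisfying (ANT1) and
\begin{align}
\tau(h\sw1)\sw1h\sw2\ot\tau(h\sw1)\sw2&=1\ot\tau(h),\tag{L}\\
\tau^{-1}(h\sw2)\sw1\ot\tau^{-1}(h\sw2)\sw2h\sw1&=\tau^{-1}(h)\ot1.\tag{R}
\end{align}
\end{definition}

Lu \cite{Lu} requires $\tau$ to be bijective, while \cite{BM} does not. Our
counterexamples work with either convention.

Applying the counit to the second factor shows that (L) implies (ANT2).
Condition (R) is (L) for the map $\tau^{-1}$ on $H^{cop}$. Hence $\tau$ is a BS
antipode of $H$ if and only if $\tau^{-1}$ is a BS antipode of $H^{cop}$.
Taking $h=s(a)$ in (ANT2) gives
\begin{equation}\label{theta}
\tau s=t\theta,\qquad\text{where }\theta=\eps\tau s
\text{ is an algebra endomorphism of }A.
\end{equation}
For a BS antipode, \eqref{theta} applies also to $\tau^{-1}$ on $H^{cop}$. It
follows that $\theta$ is bijective and $\tau^{-1}t=s\theta^{-1}$.

\subsection{Yetter--Drinfeld modules and scalar extensions}
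Let $U$ be an $R$-bialgebroid. An object of $\YD$ is a left $U$-module $N$ with
a right coaction $\rho:N\to N\ot_RU$, $n\mapsto n\co0\ot n\co1$, of the
$R$-coring $U$, such that $\rho(s(r)n)=n\co0\ot n\co1t(r)$ and
\[
h\sw1\cdot n\co0\ot h\sw2n\co1=(h\sw2\cdot n)\co0\ot(h\sw2\cdot n)\co1h\sw1 .
\]
By \cite{Sch00}, such a coaction is the same as a \emph{half-braiding}. This is
a natural family of $U$-linear maps
\[
c_V:V\ot_RN\to N\ot_RV,\qquad v\ot n\mapsto n\co0\ot n\co1v,
\]
such that $c_R$ is the identity and $c_{V\ot W}=(c_V\ot W)(V\ot c_W)$.
Following \cite{HS26}, we call $N$ \emph{reversible} if $c_U$ is bijective. By
right exactness, all the $c_V$ are then bijective.

Let $A$ be an algebra in $\YD$ with unit $\eta:R\to A$. It is \emph{braided
commutative} if $ab=b\co0(b\co1\cdot a)$. In that case $A\#U=A\ot_RU$ is an
$A$-bialgebroid, the \emph{scalar extension}
\cite{BaSz}, \cite[Theorem 2.1]{CGK25}, with
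\begin{gather*}
(a\#h)(b\#h')=a(h\sw1\cdot b)\#h\sw2h',\qquad s(a)=a\#1,\qquad
t(a)=a\co0\#a\co1,\\
\Delta(a\#h)=(a\#h\sw1)\ot_A(1\#h\sw2),\qquad \eps(a\#h)=a\,\eta(\eps(h)).
\end{gather*}
The maps $\iota(h)=1\#h$ and $\eta$ form a morphism of bialgebroids, and
\begin{equation}\label{dictionary}
h\tr a=h\cdot a,\qquad a\#h=s(a)h,\qquad c_U(h\ot a)=t(a)h .
\end{equation}

\section{Lu's antipodes versus Galois maps}

We begin with the implications that do hold. The next theorem is closely
related to \cite[Proposition 4.2]{BS}. We need a version in which $\beta$ is
only assumed to be surjective, and in which part (1) allows a non-bijective
antipode.

\begin{theorem}\label{compare}
Let $\tau$ be an antipode of an $A$-bialgebroid $H$.
\begin{enumerate}
\item If $\beta$ is surjective, then $\tau$ satisfies {\rm(L)}.
\item $\tau$ is a BS antipode if and only if $\tau$ is bijective and $\beta$ is
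surjective. In that case $H$ is left and right Hopf.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By (ANT1), there are well-defined linear endomorphisms of $H\ot_AH$ given by
\[
F(h\ot y)=\tau(h\sw1)\cdot(h\sw2\ot y),\qquad G(h\ot y)=1\ot\tau(h)y,
\]
where the dot is the diagonal action. Coassociativity and (ANT2) give
\[
F\beta(x\ot y)=\bigl(\tau(x\sw1)x\sw2\bigr)\cdot(1\ot y)
=1\ot t(\eps\tau(x))y=G\beta(x\ot y).
\]
Hence $F=G$, and evaluation at $h\ot1$ gives (L).

(2) Let $\tau$ be bijective. By (ANT1), the maps
\begin{align*}
\hat\tau&:H\ot_AH\to H\ot^AH, & x\ot y&\mapsto\tau(x)\ot y,\\
\check\tau&:H\ot_{A^{op}}H\to H\ot_AH, & x\ot y&\mapsto y\ot\tau(x)
\end{align*}
are well defined and bijective. Evaluation on $h\ot y$ shows that
\[
\mathrm{(L)}\iff\beta'\hat\tau\beta=\check\tau,\qquad\qquad
\mathrm{(R)}\iff\beta\check\tau^{-1}\beta'=\hat\tau^{-1}.
\]
So (R) implies that $\beta$ is surjective. Conversely, suppose that $\beta$ is
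surjective. Then the first identity holds by (1), so $\beta$ is also injective.
Therefore $\beta$ and $\beta'$ are bijective, and the first identity can be
rearranged into the second.
\end{proof}

Axiom (ANT3) is weaker than it looks. For an antipode $\tau$, with $\theta$ as
in \eqref{theta}, put
\[
J=\operatorname{span}\{\,t(a)w-wt(\theta(a))\mid a\in A,\ w\in H\,\}.
\]

\begin{lemma}\label{section}
For $h\in H$, let $\sum h'\ot h''\in H\ot H$ be a lift of $\Delta(h)$. The class
of $\sum h'\tau(h'')-s\eps(h)$ in $H/J$ is independent of the lift and linear
in $h$. The antipode $\tau$ is a Lu antipode if and only if this class is zero
for all $h$.
\end{lemma}

\begin{proof}
The kernel of $H\ot H\to H\ot_AH$ is spanned by the elements
$t(a)x\ot y-x\ot s(a)y$. By \eqref{theta}, $m(H\ot\tau)$ maps this kernel onto
$J$. This proves the first claim, and also that (ANT3) makes the class zero.
If the class is zero, then for each $h$ in a basis of $H$ we can correct the
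lift so that $\sum h'\tau(h'')=s\eps(h)$. Since $\Delta$ is injective, these
lifts define a section on $\Delta(H)$. Any extension of it to a section on
$H\ot_AH$ satisfies (ANT3).
\end{proof}

Let $B$ be the bialgebra of the monoid $\{1,z\}$ with $z^2=z$. For an algebra
$A$, the tensor product $A\ot A^{op}\ot B$ is an $A$-bialgebroid. Here $s$ and
$t$ are the inclusions of the first two factors, and for $x\in\{1,z\}$,
\[
\Delta(s(a)t(b)x)=s(a)x\ot t(b)x,\qquad\eps(s(a)t(b)x)=ab .
\]

\begin{proposition}\label{lu}
Let $\theta$ be an automorphism of a nonzero algebra $A$ such that $1$ is a sum
of elements of the form $ba-\theta(a)b$. Then $H=A\ot A^{op}\ot B$ has a
bijective Lu antipode, but neither $\beta$ nor $\beta'$ is surjective. In
particular, $H$ has no BS antipode.
\end{proposition}

\begin{proof}
Let $\sigma$ be the algebra automorphism of $B$ with $\sigma(z)=1-z$. Then
\[
\tau(s(a)t(b)x)=s(b)t(\theta(a))\sigma(x)
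\]
is an anti-automorphism of $H$ with $\tau t=s$ and $\tau s=t\theta$. For
$x\in\{1,z\}$ we have $\sigma(x)x=\eps(\sigma(x))1$. Hence, for $h=s(a)t(b)x$,
\[
\tau(h\sw1)h\sw2=t(b\theta(a))\sigma(x)x=t\eps\tau(h),
\]
and $\tau$ is an antipode. Taking $w=s(c)t(b)x$ shows that $J$ contains
$s(c)x\,t(ba-\theta(a)b)$. By the hypothesis, $J$ contains $s(A)B$. The lift
$s(a)x\ot t(b)x$ of $\Delta(h)$ gives
\[
s(a)x\,\tau(t(b)x)-s\eps(h)=s(ab)(x\sigma(x)-1)\in J .
\]
So $\tau$ is a Lu antipode by Lemma~\ref{section}.

Each Galois map of $H$ is the tensor product of the corresponding maps of
$A\ot A^{op}$ and of $B$. Both Galois maps of $B$ have rank $3$ on the
$4$-dimensional space $B\ot B$, so neither Galois map of $H$ is surjective. The
last claim follows from Theorem~\ref{compare}.
\end{proof}

The hypothesis holds for $A=k\times k$ with $\theta$ the flip, because
$e^2-\theta(e)e=e$ for both primitive idempotents $e$. In this case $H$ is the
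commutative algebra $k^8$. The hypothesis also holds for the Weyl algebra with
$\theta$ the identity, and then $\tau$ is an involution. Either example answers
B\"ohm's question in the negative.

The next example is also the basis of Theorem~\ref{counter}. Let $R$ be the
Kronecker algebra. It has a basis $e,f,x_1,x_2$, where $e,f$ are orthogonal
idempotents, $e+f=1$ and $x_i=ex_if$. Let $D=R^*$, with the bimodule structure
$(rdr')(w)=d(r'wr)$. We claim that
\begin{equation}\label{DD}
D\ot_RD=0 .
\end{equation}
In terms of the dual basis, $x_i^*x_j=\delta_{ij}f^*$,
$x_jx_i^*=\delta_{ij}e^*$ and $e^*x_j=0=x_jf^*$. Since $eD=ke^*$ and
$Df=kf^*$, the space $D\ot_RD$ is spanned by the elements $d\ot e^*$ with
$d\in\{e^*,x_1^*,x_2^*\}$ and $f^*\ot d$ with $d\in\{f^*,x_1^*,x_2^*\}$. In the
first case choose $j$ with $dx_j=0$, so that $d\ot e^*=d\ot x_jx_j^*=0$. In the
second choose $j$ with $x_jd=0$, so that $f^*\ot d=x_j^*x_j\ot d=0$. This
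proves \eqref{DD}. As $R\ot_RD\ne0$, it follows that
\begin{equation}\label{RD}
R\not\cong D\quad\text{as right $R$-modules.}
\end{equation}

We shall combine \eqref{RD} with the following observation. If
$\tau:H\to H$ is an anti-algebra map with $\tau t=s$, and $V$ is a left
$H$-module, then $V^*$ is a left $H$-module via
$(h\varphi)(v)=\varphi(\tau(h)v)$. We denote it by $V^\tau$. The element $t(a)$
acts on $V^\tau$ as the transpose of the action of $s(a)$ on $V$.

\begin{theorem}\label{kronecker}
The algebra $U=\End_k(R)\times\End_k(D)\cong M_4(k)\times M_4(k)$ is an
$R$-bialgebroid with the following properties.
\begin{enumerate}
\item The central idempotent $g=(1,0)$ satisfies $\Delta(g)=g\ot g$ and
$\eps(g)=1$.
\item $U$ has an involutive BS antipode.
\item $U$ has no Lu antipode.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $s(r)$ and $t(r)$ act on $R$ and on $D$ by left and by right multiplication
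by $r$, respectively. Every $U$-module is canonically of the form
$(R\ot X)\oplus(D\ot Y)$ for vector spaces $X,Y$, and $U$-linear maps are pairs
of linear maps between these spaces. By \eqref{DD}, the tensor product over $R$
of two such modules is canonically
\[
(R\ot X\ot X')\oplus\bigl(D\ot(X\ot Y'\oplus Y\ot X')\bigr).
\]
This makes it a $U$-module, functorially in both factors. The associativity and
unit constraints of bimodules are $U$-linear, since on each nonzero product of
copies of $R$ and $D$ they become the identity of $R$ or of $D$. So $U$ is a
bialgebroid by \cite[Theorem 5.1]{Sch98}, with $\Delta(h)=h\cdot(1\ot1)$ and
$\eps(h)=h\cdot1_R$.

(1) The element $g$ acts on every module as the projection onto $R\ot X$. It
therefore acts on a tensor product as $g\ot g$, and on $R$ as the identity.

(2) Let $V$ be one of $R,D$, and let $V'$ be the other. For $\varphi\in V'$ and
$v\in V$, write $\varphi v$ for the image of $\varphi\ot v$ under the
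$U$-linear isomorphism $V'\ot_RV\cong D$. The evaluation pairing is
$\langle\varphi,v\rangle=(\varphi v)(1)$. Define $S$ by transposition:
\[
\langle\varphi,S(h)v\rangle=\langle h\varphi,v\rangle .
\]
Then $S$ is an involutive anti-automorphism of $U$. We have $St=s$, because
$\langle\varphi r,v\rangle=\langle\varphi,rv\rangle$. With
$r=\eps S(h)=S(h)\cdot1_R$,
\[
\langle\varphi,S(h\sw1)h\sw2v\rangle=\langle h\sw1\varphi,h\sw2v\rangle
=\bigl(h\cdot(\varphi v)\bigr)(1)=(\varphi v)(r)=\langle\varphi,vr\rangle .
\]
Since $R\oplus D$ is a faithful $U$-module, this is (ANT2).

By Theorem~\ref{compare}, it remains to show that $\beta$ is surjective. The
left module $U$ is a direct sum of copies of $R$ and $D$, so it suffices to
consider $\beta_R$ and $\beta_D$. The map $\beta_R$ is the identity of $U$. The
image of $\beta_D$ is the submodule of $U\ot_RD$ generated by $1\ot D$. By
\eqref{DD}, $U\ot_RD$ is a sum of copies of $D$, and every $U$-linear map
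$U\ot_RD\to D$ is induced by a $U$-linear map $U\to R$. Such a map has the form
$h\ot d\mapsto(h\cdot r)d$ for some $r\in R$. It vanishes on $1\ot D$ only if
$rD=0$, that is, only if $r=0$. Hence $\beta_D$ is surjective.

(3) Let $\tau$ be any antipode of $U$. The modules $R^\tau$ and $D^\tau$ have
dimension $4$, so each is isomorphic to $R$ or to $D$. As right $R$-modules they
are $D$ and $R$, respectively. By \eqref{RD}, $R^\tau\cong D$ and
$D^\tau\cong R$ as $U$-modules. It follows that $\tau(g)=1-g$ and that $\tau$ is
injective. Hence the map $\theta$ of \eqref{theta} is an automorphism of $R$.

The characters of $R$ are $e^*$ and $f^*$. Since $fR=kf$, the idempotent
$\theta(f)$ generates a right ideal of dimension one. If $e^*(\theta(f))=1$,
this ideal would contain $x_1$ and $x_2$. So $e^*(\theta(f))=0$. A nonzero
idempotent is not in the radical, so $f^*(\theta(f))=1$, and therefore
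$f^*\theta=f^*$. Define $\lambda:U\to k$ by $\lambda(w)=f^*(w\cdot f)$, using the
action of $U$ on $R$. Then
\[
\lambda(t(r)w)=\lambda(w)f^*(r)=\lambda(w)f^*(\theta(r))
=\lambda(wt(\theta(r))),
\]
so $\lambda(J)=0$. But the lift $g\ot g$ of $\Delta(g)$ gives
$g\tau(g)-s\eps(g)=-1$, and $\lambda(1)=1$. By Lemma~\ref{section}, $\tau$ is
not a Lu antipode.
\end{proof}

\begin{corollary}
Consider the following properties of a bialgebroid: {\rm(a)} it has a bijective
Lu antipode; {\rm(b)} it has a BS antipode; {\rm(c)} it is left Hopf. Then
{\rm(b)} implies {\rm(c)}, and {\rm(a)} and {\rm(c)} together imply {\rm(b)}.
Every combination of the properties allowed by these two implications occurs
for a finite-dimensional semisimple total algebra.
\end{corollary}

\begin{proof}
The implications follow from Theorem~\ref{compare}. The bialgebra $k$ has all
three properties, and $B$ has none. Proposition~\ref{lu} gives (a) alone, and
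Theorem~\ref{kronecker} gives (b) and (c) without (a). Finally, consider the
quotient bialgebroid $\End_k(R)$ of the bialgebroid $U$ of
Theorem~\ref{kronecker}. All its modules are direct sums of the unit object, so
it is left Hopf. An antipode $\tau$ would give $R^\tau\cong R$, contrary to
\eqref{RD}. This gives (c) alone.
\end{proof}

\section{Braided commutative algebras and Hopf algebroids}

We now come to the main result. Flatness of $U$ refers to the right $R$-module
structure $h\cdot r=t(r)h$.

\begin{theorem}\label{main}
Let $U$ be a left Hopf $R$-bialgebroid with an antipode $S$, let $A$ be a
braided commutative algebra in $\YD$, and put $H=A\#U$. The following are
equivalent:
\begin{enumerate}
\item $H$ is left Hopf and has an antipode;
\item $A$ is reversible.
\end{enumerate}
These conditions hold whenever $U$ is flat. When they hold,
\begin{equation}\label{formula}
\tau(t(a)h)=S(h)s(a),\qquad a\in A,\ h\in U,
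\end{equation}
defines the unique antipode of $H$ with $\tau\iota=\iota S$. It is a Lu antipode
if $S$ is.

If $S$ is a BS antipode, then {\rm(1)} and {\rm(2)} are also equivalent to each
of the following:
\begin{enumerate}
\item[(3)] $H$ has a BS antipode;
\item[(4)] the map $u:A\to A$, $a\mapsto S^{-1}(a\co1)\cdot a\co0$, is
bijective.
\end{enumerate}
In that case $\tau$ is a BS antipode, and
\[
\tau(a\#h)=S(h)\,t(u^{-1}(a)),\qquad\tau^{-1}(a\#h)=S^{-1}(h)\,t(a).
\]
\end{theorem}

The antipode and its inverse both come from the following lemma.

\begin{lemma}\label{extend}
Let $(\iota,\eta)$ be a morphism from an $R$-bialgebroid $U$ to an
$A$-bialgebroid $H$ such that $U\ot_RA\to H$, $h\ot a\mapsto t(a)h$, is
bijective. Let $S$ be an antipode of $U$ satisfying {\rm(L)}. Then
\eqref{formula} defines an antipode of $H$ satisfying {\rm(L)}.
\end{lemma}

\begin{proof}
We have $S(t(r)h)s(a)=S(h)s(\eta(r)a)$, so $\tau$ is well defined. Clearly
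$\tau t=s$ and $\tau\iota=\iota S$. It is also immediate that
\[
\tau(t(a)xh')=S(h')\tau(x)s(a),\qquad a\in A,\ x\in H,\ h'\in U .
\]
To see that $\tau$ reverses products, it therefore suffices to prove
$\tau(ht(b))=s(b)S(h)$ for $h\in U$ and $b\in A$. Using both identities
\eqref{comm}, we get
\[
\tau(ht(b))=S(h\sw1)s(h\sw2\tr b)
=s\bigl(S(h\sw1)\sw1h\sw2\tr b\bigr)S(h\sw1)\sw2=s(b)S(h).
\]
In the last step, the well-defined map $U\ot_RU\to H$,
$h'\ot h''\mapsto s(h'\tr b)h''$, is applied to (L).

Now let $x=t(a)h$, so that $\Delta(x)=h\sw1\ot t(a)h\sw2$. The left-hand side of
(L) for $\tau$ and $x$ is
\[
S(h\sw1)\cdot(t(a)h\sw2\ot1)=S(h\sw1)\cdot(h\sw2\ot s(a))
=(1\ot S(h))(1\ot s(a)).
\]
This equals $1\ot\tau(x)$. Hence $\tau$ satisfies (L), and so also (ANT2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first compute the Galois map of $H$. By \eqref{dictionary}, the map
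$c_U:U\ot_RA\to H$ is left $A^{op}$-linear, where $A^{op}$ acts by right
multiplication on $A$ and through $t$ on $H$. There are canonical isomorphisms
\begin{gather*}
H\ot_{A^{op}}(U\ot_RA)\cong H\ot_{R^{op}}U\cong A\ot_R(U\ot_{R^{op}}U),\\
H\ot_AH\cong H\ot_RU\cong A\ot_R(U\ot_RU).
\end{gather*}
Under them, $\beta\circ(H\ot_{A^{op}}c_U)$ sends $a\ot h\ot h'$ to
$a\ot h\sw1\ot h\sw2h'$. This map is bijective, because $U$ is left Hopf.
Consequently
\begin{equation}\label{key}
H\text{ is left Hopf}\iff H\ot_{A^{op}}c_U\text{ is bijective.}
\end{equation}

$(2)\Rightarrow(1)$. By \eqref{key}, $H$ is left Hopf. By
Theorem~\ref{compare}, $S$ satisfies (L), so Lemma~\ref{extend} provides the
antipode \eqref{formula}. It is the only one with $\tau\iota=\iota S$, since
$t(A)$ and $\iota(U)$ generate $H$. Suppose that $S$ is a Lu antipode with
section $\gamma$, and write $\gamma\Delta(h)=\sum h'\ot h''$. Then
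$\sum s(a)h'\ot h''$ lifts $\Delta(a\#h)$, and
\[
\sum s(a)h'\tau(h'')=s(a)\,s\eps(h)=s\eps(a\#h).
\]
By Lemma~\ref{section}, $\tau$ is a Lu antipode.

$(1)\Rightarrow(2)$. Let $\tau'$ be any antipode of $H$, and put
$\partial=\eps\tau'$. Then $\partial(1)=1$ and
\[
\partial(xt(a))=\eps(s(a)\tau'(x))=a\,\partial(x).
\]
Thus $t(A)\cong A^{op}$ is a direct summand of $H$ as a right $A^{op}$-module.
So $c_U$ is a direct summand of the map $H\ot_{A^{op}}c_U$, which is bijective
by \eqref{key}. Hence $c_U$ is bijective.

Next we show that flatness implies (2). This step is known; compare
\cite[Theorem 4.1.1]{CGK16} and \cite[Lemma 5.6]{HS25}. We include the argument
for completeness. The sequence
\[
0\longrightarrow A\xrightarrow{\ \rho\ }A\ot_RU
\xrightarrow{\ \rho\ot U-A\ot\Delta\ }A\ot_RU\ot_RU
\]
is exact, and is split as a sequence of right $R$-modules by applying $\eps$ to
the last factor. It therefore stays exact under $-\ot_RU$. Its maps are also
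left $R$-linear, where $r$ acts on the last two terms through right
multiplication by $t(r)$ on the last factor. So it stays exact under $U\ot_R-$
if $U$ is flat. For each term $N$, the formula $h\ot n\mapsto n\co0\ot n\co1h$
defines a map $U\ot_RN\to N\ot_RU$, and these maps form a morphism between the
two resulting sequences. The last two terms have the form $P\ot_RU$. On such a
term the map is, up to a flip, $P\ot_R\beta$ with $\beta$ the Galois map of
$U$, so it is bijective. Hence the map $c_U$ between the kernels is bijective.

From now on let $S$ be a BS antipode. The morphism $U^{cop}\to H^{cop}$
satisfies the hypothesis of Lemma~\ref{extend} for every $A$, because
$a\#h=s(a)h$. Applying the lemma to $S^{-1}$, we obtain an antipode $T$ of
$H^{cop}$ with
\[
T(a\#h)=S^{-1}(h)t(a).
\]
We have $\eps Tt(a)=\eps(S^{-1}(a\co1)t(a\co0))=u(a)$. So \eqref{theta} for
$H^{cop}$ shows that $u$ is an algebra map and that $Tt=su$.

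$(2)\Rightarrow(3),(4)$. The algebra map $T\tau$ fixes $t(A)$ and $\iota(U)$
pointwise, and $\tau T$ fixes $s(A)$ and $\iota(U)$ pointwise. Hence
$T=\tau^{-1}$, and $\tau$ is a BS antipode by Theorem~\ref{compare}. Comparing
$Tt=su$ with $\tau^{-1}t=s\theta^{-1}$ gives $u=\theta^{-1}$. Thus $u$ is
bijective and $\tau s=tu^{-1}$, which yields the stated formulae.

$(3)\Rightarrow(1)$. This follows from Theorem~\ref{compare}.

$(4)\Rightarrow(3)$. From $Tt=su$ we get
\[
T^2(a\#h)=u(a)\#S^{-2}(h).
\]
Let $\vartheta$ be the automorphism of $R$ with $S^{-1}t=s\vartheta$. Then
$S^{-2}s=s\vartheta$. Also $u\eta=\eta\vartheta$, as one sees by evaluating
$Tt=su$ on $\eta(r)$. The bijection $u\ot S^{-2}$ of $A\ot U$ therefore maps the
space of defining relations of $A\ot_RU$ onto itself. Hence $T^2$, and so $T$,
is bijective.

Since $U$ is right Hopf, the image of the Galois map $\beta'$ of $H$ contains
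$1\ot h$ for all $h\in U$. This image is stable under right multiplication by
$H\ot1$, and the elements $x\ot h$ with $x\in H$, $h\in U$ span $H\ot_AH$. So
$\beta'$ is surjective. By Theorem~\ref{compare}, $T$ is a BS antipode of
$H^{cop}$, and thus $T^{-1}$ is a BS antipode of $H$.
\end{proof}

\begin{remark}
1) If $R$ is von Neumann regular, then every $U$ is flat, and conditions (1)
and (2) hold for all $A$. This covers weak Hopf algebras, whose base algebras
are separable.

2) Let $R=k$ and let $U$ be a Hopf algebra, with antipode not necessarily
bijective. Then $a\#h=t(a\co0)S(a\co1)h$, and \eqref{formula} becomes
$\tau(a\#h)=S(h)S^2(a\co1)s(a\co0)$. This is the antipode of
\cite[Theorem 4.1]{BM}. That paper allows $k$ to be a commutative ring. The
proof of Theorem~\ref{main} uses that $k$ is a field only for the assertion
about Lu antipodes.
\end{remark}

One would like to remove the flatness assumption from Theorem~\ref{main}
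altogether. This is impossible, even over a finite-dimensional hereditary base
and for $A$ free over $R$.

\begin{theorem}\label{counter}
Let $U$ be the $R$-bialgebroid of Theorem~\ref{kronecker}, which has an
involutive BS antipode. The algebra $A=R\times R$ can be made into a braided
commutative algebra in $\YD$ in such a way that $H=A\#U$ is not left Hopf and
admits no anti-algebra map $\tau:H\to H$ with $\tau t=s$.
\end{theorem}

\begin{proof}
Write $A=R\oplus Rp$, where $p$ is a central idempotent. Let $U$ act on $A$ as
on the sum of two copies of the unit object. Then $A$ is an algebra in the
category of $U$-modules. Define
\[
c_V(v\ot1)=1\ot v,\qquad c_V(v\ot p)=p\ot gv .
\]
These maps are natural and $U$-linear because $g$ is central. They form a
half-braiding because $\Delta(g)=g\ot g$ and $\eps(g)=1$. The corresponding
coaction has $\rho(1)=1\ot1$ and $\rho(p)=p\ot g$. It is compatible with the
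product since $g^2=g$. Finally, $A$ is braided commutative, because $p$ is
central and $g$ acts on $A$ as the identity.

As an algebra, $H=(k\oplus kp)\ot U\cong M_4(k)^4$, with $s(p)=p$ and
$t(p)=pg$. Its simple modules are $R_0,R_1,D_0,D_1$, where the subscript is the
scalar by which $p$ acts. The element $t(p)$ acts as $1$ on $R_1$, and as $0$ on
the other three.

Suppose that $\tau$ exists. The module $(R_1)^\tau$ has dimension $4$, so it is
simple. The element $t(p)$ acts on it as $1$, so it is isomorphic to $R_1$. But
as a right $R$-module it is $D$. This contradicts \eqref{RD}.

To see that $H$ is not left Hopf, consider
$\xi=s(1-p)\ot s(p)\in H\ot_{A^{op}}H$. We have
\[
\beta(\xi)=s(1-p)\ot_As(p)=t(p)s(1-p)\ot_A1=0 .
\]
Let $\pi_i:H\to\End_k(D)$ be the representation on $D_i$. Since
$\pi_0t=\pi_1t$, the map $x\ot y\mapsto\pi_0(x)\pi_1(y)$ is well defined on
$H\ot_{A^{op}}H$. It sends $\xi$ to the identity, so $\xi\ne0$.
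\end{proof}

\begin{remark}
1) Assuming Lu's axioms as well does not help. Let $E=C\ot C^{op}$ with
$C=k\times k$, and give it the antipode $s(a)t(b)\mapsto s(b)t(\theta(a))$,
where $\theta$ is the flip. The tensor product of the antipodes of $U$ and $E$
is a bijective antipode of the left Hopf algebroid $U\ot E$, hence a BS
antipode. It is also a Lu antipode. Indeed, $t(a)-t(\theta(a))$ is a central unit
for $a=(1,0)\in C$, so $J=U\ot E$. The scalar extension by $A\ot C$ is
$H\ot E$, a product of four copies of the algebra $H$. The argument with
$(R_1)^\tau$ shows that it has no antipode.

2) A comodule of a Hopf algebroid in the sense of \cite{BB} has two compatible
coactions $\rho_L$ and $\rho_R$, one for $\Delta$ and one for the right
coproduct $\Delta_R$. Under a purity assumption, each coaction $\rho_L$ extends
to such a pair \cite[Corrigendum]{BB}. Theorem~\ref{kronecker} shows that some
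assumption is needed. Give $R$ the coaction $\rho_L(1)=1\ot g$. A compatible
$\rho_R$ would have the form $\rho_R(1)=1\ot g'$, and compatibility would give
$\Delta_R(g)=g\ot g'$. The antipode axiom $m(U\ot S)\Delta_R=s\eps$ would then
give $gS(g')=1$. This is impossible, as $g$ is an idempotent different from $1$.
\end{remark}

\section{Comments on the converse}

The bialgebroid part of \cite[Theorem 4.1]{BM} is an equivalence, while its
part on antipodes is an implication. The correct converse involves the opposite
bialgebra.

\begin{proposition}
Let $K$ be a bialgebra, and let $A$ range over the nonzero braided commutative
algebras in ${}_K\mathcal{YD}^K$.
\begin{enumerate}
\item $A\#K$ has a BS antipode for some $A$ if and only if $K^{op}$ is a Hopf
algebra.
\item $A\#K$ has a BS antipode for every $A$ if and only if $K$ is a Hopf
algebra with bijective antipode.
\end{enumerate}
\end{proposition}

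\begin{proof}
(1) The domain and codomain of the Galois map $\beta'$ of $A\#K$ are both
canonically $A\ot K\ot K$, and $\beta'$ becomes
$a\ot h\ot h'\mapsto a\ot h\sw1h'\ot h\sw2$. As $A\ne0$, this is bijective if
and only if $K^{op}$ is a Hopf algebra. Theorem~\ref{compare} gives the
necessity.

Conversely, let $\bar S$ be the antipode of $K^{op}$. Take $A=K^{op}$, with
coaction $\Delta$ and the adjoint action $h\cdot a=h\sw2a\bar S(h\sw1)$. All
products written here are those of $K$. This is the Miyashita--Ulbrich
structure, and we recall why it satisfies the axioms. The identities
$\bar S(h\sw2)h\sw1=\eps(h)1=h\sw2\bar S(h\sw1)$ make $A$ a module algebra, and
$A$ is clearly a $K^{op}$-comodule algebra. Both sides of the Yetter--Drinfeld
condition equal $h\sw2a\sw1\bar S(h\sw1)\ot h\sw3a\sw2$. Braided commutativity
is the identity $(b\sw2\cdot a)b\sw1=ba$.

The canonical morphism of $A$-bialgebroids
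\[
A\ot A^{op}\to A\#K,\qquad a\ot b\mapsto s(a)t(b)=b\sw1a\#b\sw2,
\]
has the inverse $a\#h\mapsto\bar S(h\sw1)a\ot h\sw2$. The flip is a BS antipode
of $A\ot A^{op}$, so $A\#K$ has a BS antipode.

(2) Sufficiency follows from Theorem~\ref{main}. For necessity take $A=k$. Then
$K$ is left and right Hopf by Theorem~\ref{compare}, so it has a bijective
antipode.
\end{proof}

Takeuchi \cite{Tak71} constructed Hopf algebras with non-bijective antipode. If
$K$ is the opposite of one of them, then $K$ has no antipode. Yet its scalar
extension $K^{op}\#K$ satisfies all three definitions of a Hopf algebroid. In
this example $c_K$ is, up to a flip, the Galois map $\beta$ of $K$, so $A$ is
not reversible. Thus the criterion of Theorem~\ref{main} depends on $U$ being
Hopf.

One point is not decided here. In Theorem~\ref{main}, the antipode of $A\#U$ is
used to pass from the bijectivity of $H\ot_{A^{op}}c_U$ to that of $c_U$. We do
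not know whether, for $U$ with a BS antipode, the left Hopf property of $A\#U$
alone forces $A$ to be reversible.

\end{document}
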